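\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\curl}{curl}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hin}{h_{\rm in}}

\begin{document}

\title{Long-time balance and the large-scale semi-geostrophic limit\\
of the rotating shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the inviscid rotating shallow-water equations converge, in
the semi-geostrophic limit, to Salmon's large-scale semi-geostrophic
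equation over times of order $1/\e$, where $\e$ is the Rossby number. This
is the time scale on which the layer depth first changes by an amount of
order one. The result holds for meandering fronts of arbitrary amplitude
in a periodic channel, when the initial velocity is balanced to a
sufficiently high fixed order. It uses no viscosity, smoothing or
analyticity. No shocks form during this time, and flows which start in
balance to all orders remain so.

We also show that the limit equation, which is usually regarded as
ill-posed, has a unique smooth local solution for every such front.
\end{abstract}

\section{Introduction}

When the Rossby number $\e$ and the Burger number are small and of equal
size, the rotating shallow-water equations (SWEs) admit nearly geostrophic
flows whose depth varies by an amount comparable to its mean. Parcels in
such a flow travel at speeds of order one, but almost exactly along the
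contours of the depth, so that the depth field needs a time of order $1/\e$
to change. The real test of a balanced model therefore takes place on this
long time scale, which comprises $\cO(\e^{-2})$ inertial periods. The
leading-order model is the large-scale semi-geostrophic (LSG) equation of
Salmon \cite{salmon}. For constant Coriolis parameter it coincides with the
frontal geostrophic equation of Cushman-Roisin \cite{cr86}, and it is one
member of the family of variational models derived in \cite{oliver}.

Cotter and Reich \cite{cotterreich} showed that Hamiltonian normal form
theory leads to this member of the family. They proved that balance
persists over exponentially long times for a parcel in a prescribed depth
field, and for particle methods with a fixed number of particles. They left
open the case of the SWEs themselves, where the depth gradient has to be
controlled and shocks may form. Error estimates for the whole family were
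later obtained in finite dimensions \cite{go}, and its elliptic members are
globally well-posed \cite{cov}. The comparison with the SWEs on the time
scale $1/\e$ has, however, remained numerical. It was carried out in
\cite{dgo}, where it is noted that a proof is lacking and that the LSG
member is ill-posed. Strong ill-posedness has indeed been proved in
\cite{cjo} for the closely related equation
$\psi_t+\nabla^\perp\Delta\psi\cdot\nabla\psi=0$, the cause being critical
points of $\psi$.

The rigorous small Rossby number results that we know of concern other
regimes or shorter times. In \cite{ct} the pressure gradient is small
compared with the Coriolis force, and the lifespan is logarithmic. The
three-scale theory of \cite{cjs,ddm} allows small Burger numbers, but works
on the advective time scale, on which the limit is stationary. The
long-time results of \cite{tw} rely on viscosity.

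In this paper we justify the LSG equation on the time scale $1/\e$, for the
unregularised SWEs and for depth fields whose contours are arbitrary
periodic graphs. There are three main steps. First, with the depth as a
coordinate the LSG Hamiltonian becomes convex, and the equation can be
solved by estimating time derivatives and recovering space derivatives from
ellipticity, in the manner of \cite{dh,schochet}. Second, we prove that the
SWEs linearised about any slowly varying balanced flow are stable for times
of order $1/\e$. The pseudo-energy of \cite{ripa,shepherd} is almost
conserved, but it is indefinite. We control its negative part by
constructing an almost invariant slow subspace, with an iteration of the
kind used in adiabatic theory \cite{nenciu}. This step takes the place of
the normal form in \cite{cotterreich}. Third, higher derivatives grow at
most like a power of $1/\e$, because a front shears material lines but does
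not stretch them exponentially. As is usual in geometrical optics, such a
loss is absorbed by an approximate solution of high order.

Section \ref{system} introduces the equations and states the results.
Section \ref{lsg} solves the LSG equation and builds the approximate
solutions. Linear stability is the subject of section \ref{linear}, and the
nonlinear argument is given in section \ref{nonlinear}. We close with a
summary and outlook in section \ref{summary}.

\section{The shallow-water system}
\label{system}

We work in the channel $\Omega=\mathbb{T}\times\mathbb{R}$, which is
periodic in $x$ and unbounded in $y$. We write $u^\perp=(-u_2,u_1)$ and
$\curl u=\pd_xu_2-\pd_yu_1$, and denote the $L^2(\Omega)$ norm by
$\|\cdot\|$. With Rossby and Burger numbers equal to $\e$, the SWEs for the
velocity $u$ and depth $h$ are
\begin{equation}\label{swe}
\e Du+u^\perp+\nabla h=0,\qquad h_t+\nabla\cdot(hu)=0,\qquad
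D=\pd_t+u\cdot\nabla .
\end{equation}
The absolute vorticity and the inverse potential vorticity are
\begin{equation}\label{pv}
\omega=1+\e\curl u,\qquad \theta=h/\omega ,
\end{equation}
and $D\theta=0$ for smooth solutions. Throughout, $T=\e t$ is the slow
time, and $c,C$ are positive constants independent of $\e$.

\subsection{Higher-order balance and the slow equation}

Following \cite{wbsv}, we look for a relation $u=\cB[h]$ which is formally
invariant. Substitution into (\ref{swe}) gives
\begin{equation}\label{slaving}
\cB[h]=\nabla^\perp h+\e\Big(\cB\cdot\nabla\cB
-\cB'[h]\,\nabla\cdot(h\cB)\Big)^\perp ,
\end{equation}
where $\cB'$ is the derivative with respect to $h$. This determines a
formal series $\cB=\sum_j\e^j\cB_j$ whose coefficients are polynomials in
$h$ and its derivatives. The first two are
\[
\cB_0=\nabla^\perp h,\qquad
\cB_1=\tfrac12\nabla^\perp|\nabla h|^2-\Delta h\,\nabla^\perp h .
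\]
We write $\cB^N=\sum_{j\le N}\e^j\cB_j$. Since $\nabla\cdot(h\cB_0)=0$, the
continuity equation becomes, at leading order,
\begin{equation}\label{eq:lsg}
h_T=\nabla^\perp h\cdot\nabla P,\qquad P=h\Delta h+\tfrac12|\nabla h|^2 .
\end{equation}
This is the LSG equation. It is the case $\lambda=-1/2$ of the family in
\cite{oliver,dgo}, and the continuum form of the slow equation in
\cite{cotterreich}.

The derivation leaves three questions open.
\begin{enumerate}
\item The advecting velocity in (\ref{eq:lsg}) contains three derivatives
of $h$. Does the equation have smooth solutions?
\item The standard energy estimate for (\ref{swe}) has a growth rate of
order $\e^{-1/2}$. Do balanced solutions stay smooth until $t\sim1/\e$?
\item If so, do they stay balanced, and do they follow (\ref{eq:lsg})?
\end{enumerate}

\subsection{Fronts and long-time balance}

Fix a smooth bounded profile $\bar h(y)$ such that
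\begin{equation}\label{profile}
\inf\bar h>0,\qquad b:=\bar h'>0,\qquad |b^{(k)}|\le C_k\,b\quad(k\ge1).
\end{equation}
Examples are $2+\tanh y$ and $2+\arctan y$. Then $b$ is integrable and
tends to zero at infinity, and $b(y+y')/b(y)$ is bounded above and below
for bounded $y'$. Let $\Sc$ be the Fr\'echet space of smooth functions on
$\Omega$ with $|\pd^\alpha f|\le C_{\alpha,k}b^k$ for all $\alpha$ and $k$.
Equivalently, $b^{-k}f\in H^l$ for all $k,l$. We put
$\Sc_{T_0}=C^\infty([0,T_0];\Sc)$.

A \emph{front} is a function $h$ with $h-\bar h\in\Sc$ and $h_y>0$. For
instance, every smooth $h$ with $h_y>0$ which equals $\bar h$ for large
$|y|$ is a front. There is no restriction on the amplitude or slope of its
contours. A \emph{front solution} on $[0,T_0]$ is a solution of
(\ref{eq:lsg}) with $h-\bar h\in\Sc_{T_0}$ and $h_y>0$.

\begin{theorem}\label{thm:lsg}
For every front $\hin$ there are $T_0>0$ and a front solution on $[0,T_0]$
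with initial value $\hin$. Front solutions are uniquely determined by their
initial values.
\end{theorem}

Our main result applies on any interval on which a front solution exists.

\begin{theorem}\label{thm:main}
For each integer $s\ge4$ there is an integer $m\ge2$, depending only on
$s$, with the following property. Let $h_0$ be a front solution on
$[0,T_0]$ with initial value $\hin$, and let $N\ge2m+2$. Then there are
$\e_0,C>0$ and functions $h_1,\dots,h_N\in\Sc_{T_0}$, vanishing at $T=0$,
such that the following holds for $0<\e\le\e_0$. Put
\begin{equation}\label{approx}
h^a(t)=\sum_{j=0}^N\e^jh_j(\e t),\qquad u^a=\cB^N[h^a].
\end{equation}
Suppose that the initial data for (\ref{swe}) differ from
$(\cB^N[\hin],\hin)$ by an element of $H^\infty$ whose $H^s$ norm $\delta$
is at most $\e^{2m+2}$. Then the solution is smooth for
$0\le t\le T_0/\e$, and on this interval
\begin{align}
\|(u-u^a,h-h^a)\|_{H^s}&\le C\e^{-m}(\delta+\e^N),\label{mainHs}\\
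\|(u-u^a,h-h^a)\|&\le C(\delta+\e^{N-1}).\label{mainL2}
\end{align}
\end{theorem}

\begin{corollary}
Under these hypotheses, for $0\le t\le T_0/\e$,
\[
\|h(t)-h_0(\e t)\|_{H^s}+\|u(t)-\nabla^\perp h(t)\|_{H^{s-1}}\le C\e .
\]
Suppose further that $h(0)=\hin$, and that
$u(0)-\cB^k[\hin]=\cO(\e^{k+1})$ in every Sobolev space for every $k$.
Then, for all $k$ and $l$, and for small $\e$,
\[
\sup_{0\le t\le T_0/\e}\|u(t)-\cB^k[h(t)]\|_{H^l}\le C_{k,l}\,\e^{k+1}.
\]
\end{corollary}
\begin{proof}
The first claim follows from (\ref{approx}) and (\ref{mainHs}). For the
second, choose $s\ge4$ larger than $l$ plus the order of $\cB^k$, and take
$N=2m(s)+k+2$. The right-hand side of (\ref{mainHs}) is then
$\cO(\e^{k+1})$, and so is $u^a-\cB^k[h^a]$.
\end{proof}

Data which are balanced to all orders exist for every front, by Borel's
lemma.

\section{The large-scale semi-geostrophic equation}
\label{lsg}

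\subsection{Hamiltonian formulation in contour coordinates}

We describe a front by the displacement $\phi$ of its contours,
\[
h\big(x,z+\phi(x,z)\big)=\bar h(z).
\]
By (\ref{profile}) and the implicit function theorem, fronts correspond
smoothly and bijectively to functions $\phi\in\Sc$ with $1+\phi_z>0$, and
the change of variables preserves $\Sc$. We have $h_y=b(z)/(1+\phi_z)$,
$h_x=-h_y\phi_x$ and $h_T=-h_y\phi_T$. If $\tilde P$ denotes $P$ as a
function of $(x,z)$, it follows that
\begin{equation}\label{conj}
h_T-\nabla^\perp h\cdot\nabla P=-h_y\,(\phi_T-\pd_x\tilde P).
\end{equation}
Now $-P$ is the variational derivative of
\[
\frac12\int h|\nabla h|^2\,dx\,dy=\int\bar hb^2\,W(\nabla\phi)\,dx\,dz,
\qquad W(p)=\frac{1+p_1^2}{2(1+p_2)} .
\]
Using $\delta h=-h_y\delta\phi$ we find
$b\tilde P=-\nabla\cdot(\bar hb^2W'(\nabla\phi))$, so that (\ref{eq:lsg})
is equivalent to
\begin{equation}\label{contour}
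b\,\phi_T+\pd_x\nabla\cdot\big(\bar hb^2\,W'(\nabla\phi)\big)=0 .
\end{equation}
Here and until the end of section \ref{existence},
$\nabla=(\pd_x,\pd_z)$. The Hessian $W''$ is positive definite for
$p_2>-1$, since $W_{11}>0$ and $\det W''=(1+p_2)^{-4}$. Moreover $\pd_x$ is
invertible on functions of zero mean, where the mean is always taken in
$x$ only. These two facts drive the existence proof.

\subsection{The linearised equation}

Let $A(T,x,z)$ be a uniformly positive symmetric matrix with bounded
derivatives of all orders. Consider solutions $\psi$ of zero mean of
\begin{equation}\label{lin}
b\,\psi_T+\pd_x\nabla\cdot(b^2F)=0,\qquad F=A\nabla\psi+G .
\end{equation}
Put $\psi_j=\pd_T^j\psi$ and $F_j=\pd_T^jF$, and define $G_j$ by
$F_j=A\nabla\psi_j+G_j$. Thus
\[
G_j=\pd_T^jG+\sum_{i=1}^j\binom ji\pd_T^iA\,\nabla\psi_{j-i}.
\]
With $\rho=1/b$ and an integer $J\ge0$, we use the norms
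\[
|f|_j=\|\rho^{(J-j)/2}bf\|,\qquad
[\psi]_J=\sum_{j\le J}|\nabla\psi_j|_j,\qquad
\langle\psi\rangle_I=\sum_{j\le I}\|\psi_j\|_{H^3},
\]
and we write $\|A\|_{(k)}$ for the norm of $W^{k,\infty}+H^k$.

\begin{lemma}\label{lem:est}
Let $\psi,G\in\Sc_{T_0}$ satisfy (\ref{lin}), with $\psi$ of zero mean.
Then
\begin{equation}\label{energy}
\begin{split}
[\psi]_J(T)\le{}&C_0\Big([\psi]_J+\sum_{j\le J}|G_j|_j\Big)(0)\\
&+C\int_0^T\Big([\psi]_J+\sum_{j\le J}\big(|G_j|_j+|\pd_TG_j|_j\big)\Big)dT',
\end{split}
\end{equation}
where $C_0$ depends on $A$ only through its ellipticity bounds, and $C$
depends also on $\|A_T\|_{L^\infty}$. For $k\ge2$,
\begin{equation}\label{ell}
\|\psi_j\|_{H^{k+1}}\le C\big(\|\rho\psi_{j+1}\|_{H^{k-1}}+\|G_j\|_{H^k}
+\|A\|_{(k)}\|\psi_j\|_{H^k}\big),
\end{equation}
where $C$ depends on the ellipticity bounds and $\|A\|_{(2)}$. If $G=0$,
then
\begin{equation}\label{ell3}
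\langle\psi\rangle_I\le C[\psi]_J\qquad\text{for }I\le J-5,
\end{equation}
where $C$ depends on the ellipticity bounds and on $\|\pd_T^iA\|_{(2)}$,
$i\le I$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection which removes the mean. Equation (\ref{lin})
gives
\begin{equation}\label{linj}
b\,\pd_x^{-1}\psi_{j+1}+\Pi\nabla\cdot(b^2F_j)=0 .
\end{equation}
Multiply by $\rho^{J-j}\psi_{j+1}$ and integrate. The first term vanishes,
because $\pd_x^{-1}$ is skew and the weight does not depend on $x$. Hence
\begin{equation}\label{skew}
\Big|\int\rho^{J-j}b^2F_j\cdot\nabla\psi_{j+1}\Big|
\le C(J-j)\,|F_j|_j\,|\psi_{j+1}|_j .
\end{equation}
For $j<J$ put $g=\rho^{(J-j)/2}b\psi_{j+1}$. Poincar\'e's inequality in $x$
and equation (\ref{lin}) give, respectively,
\[
\|\rho^{-1/2}g\|_{H^1}\le C|\nabla\psi_{j+1}|_{j+1},\qquad
\|\rho g\|_{H^{-2}}\le C|F_j|_j .
\]
On each strip of unit width, $\rho$ is comparable to a constant. The
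inequality $\|f\|\le\|f\|_{H^1}^{2/3}\|f\|_{H^{-2}}^{1/3}$ and a partition
of unity therefore yield $|\psi_{j+1}|_j=\|g\|\le C([\psi]_J+|F_j|_j)$.
Substituting $\nabla\psi_{j+1}=\pd_T(A^{-1}F_j-A^{-1}G_j)$ in (\ref{skew}),
we obtain
\[
\frac{d}{dT}\int\rho^{J-j}b^2A^{-1}F_j\cdot F_j
\le C|F_j|_j\big([\psi]_J+|G_j|_j+|\pd_TG_j|_j\big).
\]
Integration in time gives (\ref{energy}).

Next divide (\ref{linj}) by $b^2$ to get
\[
\Pi\big(\nabla\cdot F_j+2(b'/b)F_j\cdot(0,1)\big)=-\rho\,\pd_x^{-1}\psi_{j+1}.
\]
Apply $\pd^\alpha$ with $|\alpha|=k$ and test with $\pd^\alpha\psi_j$. This
function has zero mean, so $\Pi$ drops out and we have the usual elliptic
estimate. The commutator $[\pd^\alpha,A]\nabla\psi_j$ is bounded in $L^2$
by $C\|A\|_{(k)}\|\psi_j\|_{H^k}$ if $k\ge3$. If $k=2$ it is bounded by
$C\|A\|_{(2)}\|\psi_j\|_{H^{5/2}}$, which is absorbed by interpolation.
This proves (\ref{ell}).

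For $k=2$, interpolation also lets us replace $\|\psi_j\|_{H^2}$ by
$\|\psi_j\|_{H^1}$ in (\ref{ell}). When $j\le J-5$, both this norm and
$\|\rho\psi_{j+1}\|_{H^1}$ are bounded by $C[\psi]_J$. Since $H^2$ is an
algebra, (\ref{ell3}) follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:lin}
For $f\in\Sc_{T_0}$ and $\psi(0)\in\Sc$, the equation
$b\psi_T+\pd_x\nabla\cdot(b^2A\nabla\psi)=bf$ has a unique solution in
$\Sc_{T_0}$.
\end{lemma}
\begin{proof}
The mean of $\psi$ is found by integrating the mean of $f$. The Taylor
coefficients of $\psi$ at $T=0$ are determined by the equation and lie in
$\Sc$. After subtracting the mean and a Borel sum of the remaining Taylor
series, we may assume that $\psi(0)=0$, and that $f$ has zero mean and
vanishes to infinite order at $T=0$. The equation is then (\ref{lin}) with
$G=-(\rho\,\pd_x^{-2}f,0)$, and uniqueness follows from (\ref{energy}).

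For existence, apply the Galerkin method to (\ref{linj}) with $j=0$. We use
the span of $\chi_l(z)\cos kx$ and $\chi_l(z)\sin kx$ for $1\le k,l\le n$,
where $(\chi_l)$ is a dense sequence in $C_c^\infty(\mathbb{R})$. This
space is invariant under $\pd_x^{-1}$, so the form
$\int b\,(\pd_x^{-1}\psi)\chi$ is non-degenerate on it and the Galerkin
system is a linear ODE. Its solution vanishes to infinite order at $T=0$.
It satisfies (\ref{energy}) with $\rho$ replaced by $1$, because the test
function is then $\psi_{j+1}$. In the limit we obtain a solution with
$b\nabla\psi_j\in L^\infty(0,T_0;L^2)$ for every $j$.

For this solution we repeat the proof of (\ref{energy}) with $\rho$
replaced by the bounded weight $1/(b+\nu)$, $0<\nu\le1$. A cut-off in $z$
justifies the integration by parts, and the constants do not depend on
$\nu$. Letting $\nu\to0$ bounds $[\psi]_J$ for every $J$. Difference
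quotients preserve zero mean, so elliptic regularity applies to
(\ref{linj}) and gains one space derivative at a time, for all $j$. At each
step the weights are recovered by interpolation with the weighted $L^2$
bounds. Hence $\psi\in\Sc_{T_0}$.
\end{proof}

\subsection{Existence of front solutions}
\label{existence}

\begin{proof}[Proof of theorem \ref{thm:lsg}]
We solve for $\psi=\phi_T$. Equation (\ref{contour}) and the initial value
$\phi_{\rm in}$ determine a formal Taylor series for $\psi$ at $T=0$, whose
coefficients lie in $\Sc$ and have zero mean. Let $\psi^0$ be a Borel sum
of this series with zero mean. Given $\psi^n$, put
\[
\phi^n=\phi_{\rm in}+\int_0^T\psi^n\,dT',\qquad A^n=\bar h\,W''(\nabla\phi^n),
\]
and let $\psi^{n+1}$ solve (\ref{lin}) with $A=A^n$, $G=0$ and
$\psi^{n+1}(0)=\psi^0(0)$. All the iterates have zero mean and the same
Taylor series at $T=0$.

For $j\le J$, the functions $G_j$ and $\pd_TG_j$ are sums of products. Each
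consists of a smooth function of $\bar h$ and $\nabla\phi^n$, and of
factors $\nabla\psi^n_i$ or $\nabla\psi^{n+1}_i$ with $i\le j$ and
$\sum(i+1)\le j+2$. At most one factor has $i>J/2$. We estimate the factor
of highest index in $|\cdot|_j$ and the others in $L^\infty$, and obtain
\begin{equation}\label{prod}
|G_j|_j+|\pd_TG_j|_j\le C\big([\psi^n]_J+[\psi^{n+1}]_J\big).
\end{equation}
Here $C$ depends on the range of $\nabla\phi^n$ and on
$\langle\psi^n\rangle_{I}$, $\langle\psi^{n+1}\rangle_{I}$ with
$I=\lfloor J/2\rfloor$.

Take $J=12$, and suppose that $[\psi^n]_{12}+\langle\psi^n\rangle_6\le M$
on $[0,T_0]$. If $MT_0$ is small, then $1+\phi^n_z\ge c$ and $A^n$ has
fixed ellipticity bounds. As long as $\psi^{n+1}$ obeys the same bound,
(\ref{energy}) and (\ref{prod}) give $[\psi^{n+1}]_{12}\le C_1+C(M)T$,
where $C_1$ depends only on the data. By (\ref{ell3}) we have
$\langle\psi^{n+1}\rangle_7\le C(M)$, and hence
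$\langle\psi^{n+1}\rangle_6\le C_1+C(M)T$. Choosing $M$ large and then
$T_0$ small, we see by continuity that the bound holds for all $n$.

The higher norms are bounded on the same interval. Let $J\ge13$, and
suppose that $[\psi^n]_{J-1}$ is bounded uniformly in $n$. Induction on $I$
in (\ref{ell3}) bounds $\langle\psi^n\rangle_I$ for $I\le J-6$, and this
includes $I=\lfloor J/2\rfloor$. Thus
\[
[\psi^{n+1}]_J\le C+C\int_0^T\big([\psi^n]_J+[\psi^{n+1}]_J\big)dT',
\]
which bounds $[\psi^n]_J$ uniformly in $n$. Now suppose that every
$\psi^n_j$ is bounded in $H^k$, $k\ge3$, uniformly in $n$. Then
$\rho\psi_j^n$ is bounded in $H^{k-1}$ by interpolation. For $j=0$,
(\ref{ell}) and Moser's inequality give
\[
\|\psi^{n+1}\|_{H^{k+1}}\le C+C\|\phi^n\|_{H^{k+1}}
\le C+C\int_0^T\|\psi^n\|_{H^{k+1}}dT' .
\]
This bounds $\psi^n$ in $H^{k+1}$, and (\ref{ell}) then bounds $\psi_j^n$
by induction on $j$. The sequence is therefore bounded in $\Sc_{T_0}$.

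Finally, $d^{n+1}=\psi^{n+1}-\psi^n$ solves (\ref{lin}) with $A=A^n$ and
$G=(A^n-A^{n-1})\nabla\psi^n$. Estimate (\ref{energy}) with $J=0$ gives
\[
\sup_{[0,T]}[d^{n+1}]_0\le C\int_0^T\sup_{[0,T']}[d^n]_0\,dT' .
\]
The iterates converge in this norm, and so in $\Sc_{T_0}$. The limit
satisfies the time derivative of (\ref{contour}), and (\ref{contour})
itself holds at $T=0$. The same difference estimate proves uniqueness.
\end{proof}

\subsection{Approximate solutions of the SWEs}

\begin{lemma}\label{lem:approx}
Let $h_0$ be a front solution on $[0,T_0]$ and let $N\ge2$. There are
$h_1,\dots,h_N\in\Sc_{T_0}$, vanishing at $T=0$, such that the residuals
\[
r_1=u^a_t+u^a\cdot\nabla u^a+\e^{-1}\big((u^a)^\perp+\nabla h^a\big),\qquad
r_2=h^a_t+\nabla\cdot(h^au^a)
\]
of (\ref{approx}) are $\cO(\e^N)$ in $\Sc_{T_0}$.
\end{lemma}
\begin{proof}
The straight front $(\nabla^\perp\bar h,\bar h)$ is an exact steady
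solution, and $\cB_j[\bar h]=0$ for $j\ge1$ by (\ref{slaving}). Hence
$\e r_1$ and $\e^{-1}r_2$ are polynomials in $\e$ with coefficients in
$\Sc_{T_0}$. The constant coefficient of $\e^{-1}r_2$ vanishes by
(\ref{eq:lsg}). The coefficient of $\e^j$ vanishes if $h_j$ solves the
linearisation of (\ref{eq:lsg}) about $h_0$, with a source in $\Sc_{T_0}$
determined by $h_0,\dots,h_{j-1}$. By (\ref{conj}), the substitution
$h_j=-\psi\,\pd_yh_0$ turns this into the equation of lemma \ref{lem:lin},
with $A=\bar hW''(\nabla\phi)$. Thus we can arrange that
$r_2=\cO(\e^{N+2})$. By (\ref{slaving}),
$r_1=(\cB^N)'[h^a]r_2+\cO(\e^N)$.
\end{proof}

\section{Linear stability of balanced flow}
\label{linear}

In this section $(u,h)$ is an approximate solution with residuals
$r_1,r_2$, and $D$, $\omega$, $\theta$ are formed from it. We do not assume
that $h$ is a front. We assume only that, for $0\le T\le T_0$,
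\begin{equation}\label{hyp}
h\ge c,\qquad\text{and}\qquad
u,\quad h,\quad \e^{-1}(u-\nabla^\perp h),\quad \e^{-2}r_1,\quad \e^{-2}r_2
\end{equation}
are bounded, with all their derivatives in $(T,x,y)$, uniformly in $\e$. We
take $\e$ small and put $\mu=\e^{1/2}$.

Let $U=(v,\eta)$ be a perturbation of $(u,h)$, and put $\xi=\curl v$. Define
the Lie derivatives
\[
\cD v=Dv+\sum_jv_j\nabla u_j,\qquad \cD\eta=D\eta+\eta\,\nabla\cdot u
\]
of vectors and scalars. They satisfy $\curl\cD v=\cD\xi$ and
$\cD\nabla\varphi=\nabla D\varphi$. The linearised SWEs with source
$F=(f,g)$ are
\begin{equation}\label{L}
\cD v+\e^{-1}(\omega v^\perp+\nabla\eta)=f,\qquad
\cD\eta+\nabla\cdot(hv)=g .
\end{equation}
We consider solutions which are smooth in $t$ with values in $H^\infty$.
The background satisfies
\begin{equation}\label{r3}
\cD\omega=\e\curl r_1,\qquad
D\theta=r_3:=\omega^{-1}(r_2-\e\theta\curl r_1).
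\end{equation}
The linearised potential vorticity is measured by
$\sigma=\eta-\e\theta\xi$, and (\ref{L}) gives
\begin{equation}\label{sigma}
\cD\sigma=\cT v-\e r_3\xi+g-\e\theta\curl f,\qquad
\cT v:=-\omega\,v\cdot\nabla\theta .
\end{equation}
We use the norms
\[
\|v\|_\cV=\|v\|+\mu\|\xi\|,\qquad
\|\eta\|_*=\inf_{\eta=\eta_1+\eta_2}\big(\|\eta_1\|_{H^1}+\mu^{-1}\|\eta_2\|\big),
\]
and $\|U\|_X=\|v\|_\cV+\|\eta\|_*$. We write $L^2_*$ for $L^2$ with the
norm $\|\cdot\|_*$. Note that
\[
\|\eta\|\le\|\eta\|_*\le\mu^{-1}\|\eta\|,\qquad
\|\sigma\|_*\le C\|U\|_X,\qquad \|U\|\le\|U\|_X\le C\|U\|_{H^1}.
\]

\begin{theorem}\label{thm:linear}
Under the assumptions (\ref{hyp}), for small $\e$ and $0\le t\le T_0/\e$,
solutions of (\ref{L}) satisfy
\[
\|U(t)\|_X\le C\Big(\|U(0)\|_X+\int_0^t\|F\|_X\,dt'\Big).
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{Potential vorticity inversion}

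\begin{lemma}\label{lem:inv}
The map
$\cI(v,\eta)=(\eta-\e\theta\curl v,\,-\omega v^\perp-\nabla\eta)$ is an
isomorphism from $\cV\times H^1$ onto $L^2_*\times L^2$. The operators
$\cI$ and $\cI^{-1}$, and each of their iterated commutators with $\cD$,
are bounded between these spaces uniformly in $\e$ and $t$.
\end{lemma}
\begin{proof}
It is clear that $\cI$ is bounded. The equation $\cI(v,\eta)=(\sigma,p)$
gives $v=\omega^{-1}(p+\nabla\eta)^\perp$. Split $\sigma=\sigma_1+\sigma_2$
as in the definition of $\|\sigma\|_*$. Then $\eta'=\eta-\sigma_1$ must
solve
\[
\theta^{-1}\eta'-\e\nabla\cdot(\omega^{-1}\nabla\eta')
=\theta^{-1}\sigma_2+\e\nabla\cdot\big(\omega^{-1}(p+\nabla\sigma_1)\big).
\]
By the Lax--Milgram lemma there is a unique solution, and
$\|\eta'\|+\mu\|\nabla\eta'\|\le C\mu(\|\sigma\|_*+\|p\|)$. Together with
$\e\theta\xi=\eta'-\sigma_2$, this bounds $\cI^{-1}$.

Every iterated commutator of $\cI$ with $\cD$ has the form
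\[
(v,\eta)\mapsto\big(\e\beta_1\curl v,\ \beta_2v+\nabla(\beta_3\eta)\big),
\]
where the coefficients $\beta_i$ have uniformly bounded derivatives. Such
maps are uniformly bounded. The claim for the inverse follows from
$[\cD,\cI^{-1}]=-\cI^{-1}[\cD,\cI]\cI^{-1}$ and the Leibniz rule.
\end{proof}

By elliptic regularity all these operators preserve smoothness. We split
each state as
\[
U=U_s+U_f,\qquad U_s=\cI^{-1}(\sigma,0).
\]
The slow part is geostrophic, $\omega v_s=\nabla^\perp\eta_s$, and
$\|U_s\|_X$ is comparable to $\|\sigma\|_*$. The fast part has zero
potential vorticity, $\eta_f=\e\theta\xi_f$. Hence $\|U_f\|_X$ is
comparable to $\|v_f\|_\cV$, and $\|\eta_f\|\le C\mu\|v_f\|_\cV$.

\subsection{The pseudo-energy}

Fix $K$, independent of $\e$, with $K\ge1+\sup|\curl u|$. Put
$\gamma=(1+K\e)/\omega$ and $w=\gamma\nabla^\perp\theta$, so that
$w=u+\cO(\e)$. Define
\begin{equation}\label{Q}
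Q(U)=\int h|v|^2+2\eta\,w\cdot v+\e^{-1}(\eta^2-\gamma\sigma^2),
\end{equation}
and let $Q(U,U')$ be the associated symmetric bilinear form.

\begin{lemma}\label{lem:Q}
The form $Q$ is uniformly bounded on $X$, and
\begin{equation}\label{sign}
\begin{gathered}
Q(U_f)\ge c\|U_f\|_X^2,\qquad Q(U_s)\le-c\|U_s\|_X^2,\\
|Q(U_s,U_f)|\le C\mu\|U_s\|_X\|U_f\|_X .
\end{gathered}
\end{equation}
If $U$ and $U'$ solve (\ref{L}) with sources $F$ and $F'$, then
\begin{equation}\label{Qdot}
\Big|\frac{d}{dt}Q(U,U')\Big|\le
C\big(\e\|U\|_X\|U'\|_X+\|F\|_X\|U'\|_X+\|U\|_X\|F'\|_X\big).
\end{equation}
\end{lemma}
\begin{proof}
Expanding $\sigma^2$ gives
\[
Q(U)=\int h|v|^2+2\eta\,w\cdot v+2\theta\eta\xi-\e\theta^2\xi^2
-\frac{K-\curl u}{\omega}\,\sigma^2 .
\]
To bound $\int\theta\eta\xi$, split $\eta=\eta_1+\eta_2$ and integrate by
parts in the term containing $\eta_1$. This shows that $Q$ is bounded.

For a fast state,
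$Q(U_f)=\int h|v_f|^2+\e\theta^2\xi_f^2+\cO(\mu)\|v_f\|_\cV^2$. For a slow
state and any vector field $v$, integration by parts gives
\begin{equation}\label{parts}
\int\theta\eta_s\curl v=-\int h\,v_s\cdot v+\eta_s\nabla^\perp\theta\cdot v .
\end{equation}
Since $w-\nabla^\perp\theta=\cO(\e)$, it follows that
\[
Q(U_s)=-\int\Big(h|v_s|^2+\e\theta^2\xi_s^2
+\frac{K-\curl u}{\omega}\,\sigma^2\Big)+\cO(\e)\|U_s\|_X^2 .
\]
This is negative definite, because
$\|\eta_s\|_*\le\|\eta_s\|_{H^1}\le C(\|v_s\|_\cV+\|\sigma\|)$. By
(\ref{Q}) and (\ref{parts}),
\[
Q(U_s,U_f)=\int\eta_s(w-\nabla^\perp\theta)\cdot v_f+\eta_f\,w\cdot v_s ,
\]
which completes the proof of (\ref{sign}).

In the appendix we show that, when $F=0$, $dQ(U)/dt$ is a quadratic form in
$U$ bounded by $C\e\|U\|_X^2$. A source adds the term $2Q(U,F)$, and
polarisation gives (\ref{Qdot}).
\end{proof}

\subsection{An almost invariant slow subspace}

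Conservation of $Q$ does not prevent the fast and slow parts from growing
together. To exclude this we construct slow solutions of (\ref{L}) with a
source of relative size $\e$.

\begin{lemma}\label{lem:slow}
Let $t_1\in[0,T_0/\e]$, and let $U_s$ be a smooth geostrophic state at time
$t_1$. There is a solution $S$ of (\ref{L}) on $[0,T_0/\e]$, with source
$F_S$, such that
\[
\|S(t_1)-U_s\|_X\le C\mu\|U_s\|_X,\qquad
\|S(t)\|_X+\e^{-1}\|F_S(t)\|_X\le C\|U_s\|_X .
\]
\end{lemma}
\begin{proof}
We say that a time-dependent operator is $\cO(\mu^k)$ if it and each of its
iterated commutators with $\cD$ have norm at most $C\mu^k$. These orders
add under composition. The operator $\cT:\cV\to L^2_*$ is $\cO(\mu^{-1})$.

Define operators $R_n,Y_n:L^2_*\to\cV$ as follows. Let $R_0=0$, let
$Y_n\tau$ be the velocity component of $\cI^{-1}(\tau,R_n\tau)$, and let
\[
R_{n+1}=\e\big([\cD,Y_n]+Y_n\cT Y_n\big).
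\]
By lemma \ref{lem:inv} and induction, $Y_n=\cO(1)$ and $R_n=\cO(\mu)$. If
$R_n-R_{n-1}=\cO(\mu^n)$, then $Y_n-Y_{n-1}=\cO(\mu^n)$, and therefore
$R_{n+1}-R_n=\cO(\e\mu^{n-1})=\cO(\mu^{n+1})$. In particular
$R_4-R_3=\cO(\e^2)$.

Let $\tau$ solve $\cD\tau=\cT Y_3\tau$, with $\tau(t_1)$ equal to the
potential vorticity $\sigma$ of $U_s$. For fixed $\e$ this is a transport
equation perturbed by an operator which is bounded on every $H^k$, so it
has a smooth solution on the whole interval. Put
$S=(v,\eta)=\cI^{-1}(\tau,R_3\tau)$. Then $\e\cD v=R_4\tau$ and
$\omega v^\perp+\nabla\eta=-R_3\tau$. By (\ref{L}) and (\ref{sigma}), the
source is
\[
f=\e^{-1}(R_4-R_3)\tau,\qquad g=\e\theta\curl f+\e r_3\curl v .
\]
Hence $\|F_S\|_X\le C\e\|\tau\|_*$.

At every time, $S$ differs from the geostrophic state $\cI^{-1}(\tau,0)$ by
$\cO(\mu)\|\tau\|_*$ in $X$. By (\ref{sign}), the three quantities $-Q(S)$,
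$\|S\|_X^2$ and $\|\tau\|_*^2$ are therefore comparable. Now (\ref{Qdot})
gives $|dQ(S)/dt|\le C\e|Q(S)|$, and Gronwall's inequality completes the
proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:linear}]
Put
\[
n(t)=\sup_{[0,t]}\|U\|_X,\qquad
\Gamma(t)=n(0)+\int_0^t\big(\e n+\|F\|_X\big)dt' .
\]
Fix $t_1$, and let $S$ be given by lemma \ref{lem:slow} for the slow part
$U_s$ of $U(t_1)$. Integrating (\ref{Qdot}) from $0$ to $t_1$ gives
$|Q(U,S)(t_1)|\le C\Gamma(t_1)\|U_s\|_X$. On the other hand, by
(\ref{sign}),
\[
Q(U,S)(t_1)\le-c\|U_s\|_X^2+C\mu\,n(t_1)\|U_s\|_X .
\]
Thus $\|U_s\|_X\le C(\Gamma+\mu n)$ at time $t_1$.

Next, (\ref{Qdot}) gives $Q(U)\le Cn\Gamma$, and (\ref{sign}) gives
$\|U\|_X^2\le C(Q(U)+\|U_s\|_X^2)$. Taking the supremum over earlier times,
we find $n^2\le C(n\Gamma+\Gamma^2+\e n^2)$. For small $\e$ this implies
$n\le C\Gamma$, and the theorem follows from Gronwall's inequality.
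\end{proof}

\section{Nonlinear stability of fronts}
\label{nonlinear}

We now prove theorem \ref{thm:main}, with $(u^a,h^a)$ given by lemma
\ref{lem:approx}. In this section $(u,h)=(u^a+v,h^a+\eta)$ is the exact
solution, and $D$, $\cD$, $\omega$, $\theta$ are formed from it. The
difference $U=(v,\eta)$ and $\xi=\curl v$ satisfy
\begin{equation}\label{diff}
\begin{aligned}
v_t+u\cdot\nabla v+v\cdot\nabla u^a+\e^{-1}(v^\perp+\nabla\eta)&=-r_1,\\
\eta_t+\nabla\cdot(u\eta+h^av)&=-r_2,\\
\xi_t+\nabla\cdot(u\xi+\e^{-1}\omega^av)&=-\curl r_1 .
\end{aligned}
\end{equation}
The first two equations form a symmetrisable hyperbolic system. It has a
unique local $H^\infty$ solution, which can be continued as long as
$\|U\|_{H^s}$ stays bounded and $h$ stays away from zero
\cite[chapter 2]{majda}.

We work on an interval $[0,t_*]$ with $t_*\le T_0/\e$ on which
\begin{equation}\label{boot}
M:=\sup_{[0,t_*]}\|U\|_{H^s}\le\e^2 .
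\end{equation}
Then $u$ and $h$ are bounded in $W^{2,\infty}$, while $u_t$, $h_t$ and
$\nabla\cdot u$ are $\cO(\e)$ in $L^\infty$. Below, $k$ denotes an exponent
which may change from line to line but depends only on $s$.

\subsection{Gravity waves}

The first estimate controls the highest derivatives in terms of
\[
\Lambda=\sup_{[0,t_*]}\big(\|U\|_{H^{s-1}}+\|\xi\|_{H^{s-1}}\big)+M^2+\e^N .
\]

\begin{lemma}\label{lem:waves}
Under (\ref{boot}), $M\le C\e^{-k}(\delta+\Lambda)$.
\end{lemma}
\begin{proof}
Call a quantity \emph{negligible} if it is bounded by $C\e^{-k}\Lambda$. We
may use (\ref{diff}) to replace time derivatives by space derivatives, at
the cost of a factor $\e^{-1}$ each. This shows that the following are
negligible.
\begin{enumerate}
\item Space-time derivatives of $U$ and $\xi$ of order at most $s-1$, in
$L^2$.
\item Products of two or more space-time derivatives of $U$, each of order
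at most $s$ and of total order at most $s+1$, in $L^2$. (All factors but
one have order at most $s-2$, and so lie in $L^\infty$.)
\item The functions $\pd_t^sU$ and $\pd_t^s\xi$, in $H^{-1}$.
\end{enumerate}
Write $|U|_\e=\mu\|v\|+\|\eta\|$.

\emph{Space derivatives.} Let $U'=(v',\eta')$ be a space-time derivative of
$U$ of order $s-1$. By (\ref{diff}), the expressions
\[
\e(v'_t+u^a\cdot\nabla v')+\nabla\eta',\qquad
\eta'_t+u^a\cdot\nabla\eta'+h^a\nabla\cdot v',\qquad \curl v'
\]
are negligible in $L^2$. Up to negligible terms we therefore have
\[
\|\nabla\eta'\|\le C\e(\|v'_t\|+\|\nabla v'\|),\qquad
\|\nabla v'\|\le C(\|\eta'_t\|+\|\nabla\eta'\|).
\]
For small $\e$ these combine to give
\begin{equation}\label{trade}
|\nabla U'|_\e\le C\mu|U'_t|_\e+C\e^{-k}\Lambda .
\end{equation}
Applying this $s$ times, we see that it suffices to bound $|\hat U|_\e$,
where $\hat U=(\hat v,\hat\eta)=\pd_t^sU$.

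\emph{Time derivatives.} By (\ref{diff}), $\hat U$ solves (\ref{L}) with
the exact solution as background. Up to negligible terms, the source is
\[
f=-s\,u^a_t\cdot\nabla\pd_t^{s-1}v,\qquad
g=-s\big(u^a_t\cdot\nabla\pd_t^{s-1}\eta+h^a_t\,\nabla\cdot\pd_t^{s-1}v\big).
\]
Since $u^a_t$ and $h^a_t$ are $\cO(\e)$, (\ref{trade}) gives
\begin{equation}\label{fg}
|(f,g)|_\e\le C\e|\hat U|_\e+C\e^{-k}\Lambda .
\end{equation}

\emph{Removing the vortical part.} Write $\hat v=\nabla\varphi+v_r$, where
\[
\varphi=-(1-\Delta)^{-1}\nabla\cdot\hat v,\qquad
v_r=(1-\Delta)^{-1}(\hat v-\nabla^\perp\curl\hat v).
\]
Then $\nabla\cdot v_r=-\varphi$, and both $\varphi$ and $v_r$ are
negligible in $L^2$ by item 3. Because $u$ is bounded in $W^{2,\infty}$,
the following three expressions are negligible in $H^{-1}$:
\begin{align*}
\nabla\cdot\cD\hat v-(\Delta-1)D\varphi
&=\sum_{i,j}\pd_iu_j\,\pd_jv_{r,i}+\nabla\cdot\sum_jv_{r,j}\nabla u_j,\\
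\nabla\cdot(\omega\hat v^\perp)
&=\nabla\cdot(\omega v_r^\perp-\varphi\nabla^\perp\omega),\\
\Delta\hat\eta-(\Delta-1)\hat\eta&=\hat\eta .
\end{align*}
We take the divergence of the first equation in (\ref{L}) and apply
$(\Delta-1)^{-1}$. Together with the second equation, this gives
\[
\varphi_t+u\cdot\nabla\varphi+\e^{-1}\hat\eta=\chi,\qquad
\hat\eta_t+\nabla\cdot(u\hat\eta+h\nabla\varphi)=\tilde g,
\]
where $\|\chi\|_{H^1}\le C\|f\|+C\e^{-k}\Lambda$ and
$\tilde g=g+h\varphi-v_r\cdot\nabla h$.

The energy of this irrotational system is
\[
E=\int\e h|\nabla\varphi|^2+2\e\hat\eta\,u\cdot\nabla\varphi+\hat\eta^2 .
\]
For small $\e$ it is comparable to $\e\|\nabla\varphi\|^2+\|\hat\eta\|^2$,
and it satisfies
\[
\frac{dE}{dt}=\int\e h_t|\nabla\varphi|^2+2\e\hat\eta\,u_t\cdot\nabla\varphi
+2\e(h\nabla\varphi+\hat\eta u)\cdot\nabla\chi
+2(\hat\eta+\e u\cdot\nabla\varphi)\tilde g .
\]
By (\ref{fg}) and $|\hat U|_\e\le CE^{1/2}+C\e^{-k}\Lambda$, we obtain
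$dE/dt\le C\e E+C\e^{-k}\Lambda E^{1/2}$. Since
$E(0)^{1/2}\le C\e^{-k}(\delta+\e^N)$ and $\e t_*\le T_0$, the lemma
follows.
\end{proof}

\subsection{Potential vorticity}

It remains to bound $\xi$. Here the geometry of the front enters.

\begin{lemma}\label{lem:flow}
Under (\ref{boot}), the flow map of $u$ between any two times in $[0,t_*]$
has gradient at most $C/\e$, and its Jacobian determinant is bounded above
and below.
\end{lemma}
\begin{proof}
The determinant is controlled by $\nabla\cdot u=\cO(\e)$. Next,
$\theta^a-h_0$ and all its derivatives are $\cO(\e b)$. We may therefore
define $Z$ by $\theta^a=\bar h(Z)$, and $Z$ differs from the contour label
$z$ of $h_0$ by $\cO(\e)$, with all derivatives. In particular
$|\nabla Z|\ge c$, the derivatives of $Z$ are bounded, and
$b(Z)\ge c\,b(y)$. Let $r_3$ be the residual (\ref{r3}) of the approximate
solution, which is $\cO(\e^N)$ in $\Sc_{T_0}$. Then
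\[
DZ=v\cdot\nabla Z+r_3/b(Z)=\cO(\e^2)\quad\text{in }W^{1,\infty}.
\]
Let $\ell$ be a material line element, so that
$\dot\ell=\ell\cdot\nabla u$ along a trajectory. Write
\[
\ell=\alpha\,\frac{\nabla Z}{|\nabla Z|^2}+\beta\,\nabla^\perp Z .
\]
Then $\dot\alpha=\ell\cdot\nabla DZ$. Moreover,
\[
D\nabla^\perp Z-\nabla^\perp Z\cdot\nabla u
=\nabla^\perp DZ-(\nabla\cdot u)\nabla^\perp Z=\cO(\e).
\]
It follows that
\[
|\dot\alpha|\le C\e^2(|\alpha|+|\beta|),\qquad
|\dot\beta|\le C(|\alpha|+\e|\beta|).
\]
Hence $|\alpha|+\e|\beta|$ changes by at most a bounded factor over times
up to $T_0/\e$, in either direction.
\end{proof}

\begin{lemma}\label{lem:vort}
Under (\ref{boot}),
$\sup\|\xi\|_{H^{s-1}}\le C\e^{-k}\big(\delta+\e^N+\sup\|U\|_{H^{s-1}}\big)$.
\end{lemma}
\begin{proof}
The difference $\vartheta=\theta-\theta^a$ satisfies
\[
D\vartheta=-v\cdot\nabla\theta^a-r_3,\qquad
\omega\vartheta=\eta-\e\theta^a\xi .
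\]
As $H^{s-1}$ is an algebra, it is enough to bound $\vartheta$ in $H^{s-1}$.

Differentiate the transport equation $j\le s-1$ times. The terms involving
$\nabla u\,\nabla^j\vartheta$ describe the transport of a covariant tensor
of rank $j$. By lemma \ref{lem:flow}, the propagator of that equation has
norm at most $C\e^{-j}$ on $L^2$. The remaining commutator terms have the
form $\nabla^iu\,\nabla^{j+1-i}\vartheta$ with $2\le i\le j$, and are
bounded in $L^2$ by $C\|\vartheta\|_{H^{j-1}}$. For $i\le s-2$ this is
because $\nabla^iu$ is bounded. For $i=j=s-1$ we put $\nabla^{s-1}v$ and
$\nabla\vartheta$ in $L^4$. Duhamel's formula and induction on $j$ now give
the result.
\end{proof}

\subsection{Proof of the main theorem}

Lemmas \ref{lem:waves} and \ref{lem:vort} give
\[
M\le C\e^{-k}\big(\delta+\e^N+M^2+\sup\|U\|_{H^{s-1}}\big).
\]
We apply the interpolation inequality
$\|U\|_{H^{s-1}}\le\nu\|U\|_{H^s}+\nu^{1-s}\|U\|$ with $\nu=\e^{k+1}$.
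After increasing $k$, this lets us replace the last norm by $\sup\|U\|$.

The approximate solution satisfies (\ref{hyp}), and $U$ solves (\ref{L})
about it with source
\[
F=-\big(v\cdot\nabla v+r_1,\ \nabla\cdot(\eta v)+r_2\big),\qquad
\|F\|_X\le C\|F\|_{H^1}\le C(M^2+\e^N).
\]
Theorem \ref{thm:linear} therefore gives
\begin{equation}\label{low}
\sup_{[0,t_*]}\|U\|\le C\big(\delta+\e^{-1}M^2+\e^{N-1}\big).
\end{equation}
Consequently there is an integer $m\ge2$, depending only on $s$, such that
(\ref{boot}) implies
\[
M\le C\e^{-m}(\delta+\e^N+M^2).
\]

Now let $\delta\le\e^{2m+2}$ and $N\ge2m+2$. Let $t_*\le T_0/\e$ be the
largest time up to which the solution exists with $M\le\e^{m+1}$. For small
$\e$ the quadratic term can be absorbed, and
\[
M\le2C\e^{-m}(\delta+\e^N)\le4C\e^{m+2}<\e^{m+1}.
\]
By the continuation criterion, $t_*=T_0/\e$. This proves (\ref{mainHs}),
and (\ref{mainL2}) follows on substituting it in (\ref{low}).
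\hfill$\Box$

\section{Summary and outlook}
\label{summary}

For fronts of arbitrary amplitude, the three questions of section
\ref{system} have positive answers. The LSG equation has a unique smooth
local solution. Well-balanced solutions of the inviscid SWEs stay smooth
while it evolves, and they follow it with an error of order $\e$. They also
possess an asymptotic expansion to any order permitted by their initial
data. Thus the slow equation which the normal form of \cite{cotterreich}
produces for a single parcel also governs the full fluid, on the time scale
on which it changes the depth.

The result has three limitations. The accuracy is of arbitrary algebraic
order, not exponential, and the time interval is that of the LSG solution.
The exponent $m$ is far from optimal, and the purely geostrophic initial
velocity $u=\nabla^\perp h$ is not covered. Finally, the depth must have no
critical points. This assumption is used in section \ref{lsg} and in lemma
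\ref{lem:flow}, but not in theorem \ref{thm:linear}. Near a saddle point
material lines stretch exponentially, and in view of \cite{cjo} we do not
expect the smooth theory to hold there. An isolated vortex, whose only
critical point is elliptic, seems to be the natural next case.

\begin{thebibliography}{99}

\bibitem{cov} M.~\c{C}al{\i}k, M.~Oliver and S.~Vasylkevych. Global
well-posedness for the generalized large-scale semigeostrophic equations.
\emph{Arch. Ration. Mech. Anal.} 207 (2013), 969--990.

\bibitem{cjo} D.~Chae, I.-J.~Jeong and S.-J.~Oh. Illposedness via
degenerate dispersion for generalized surface quasi-geostrophic equations
with singular velocities. arXiv:2308.02120.

\bibitem{cjs} B.~Cheng, Q.~Ju and S.~Schochet. Three-scale singular limits
of evolutionary PDEs. \emph{Arch. Ration. Mech. Anal.} 229 (2018),
601--625.

\bibitem{ct} B.~Cheng and E.~Tadmor. Long time existence of smooth
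solutions for the rapidly rotating shallow-water and Euler equations.
\emph{SIAM J. Math. Anal.} 39 (2008), 1668--1685.

\bibitem{cotterreich} C.~J.~Cotter and S.~Reich. Semi-geostrophic particle
motion and exponentially accurate normal forms. arXiv:math/0510461.

\bibitem{cr86} B.~Cushman-Roisin. Frontal geostrophic dynamics.
\emph{J. Phys. Oceanogr.} 16 (1986), 132--143.

\bibitem{dh} C.~M.~Dafermos and W.~J.~Hrusa. Energy methods for quasilinear
hyperbolic initial-boundary value problems. Applications to elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 87 (1985), 267--292.

\bibitem{dgo} D.~G.~Dritschel, G.~A.~Gottwald and M.~Oliver. Comparison of
variational balance models for the rotating shallow water equations.
\emph{J. Fluid Mech.} 822 (2017), 689--716.

\bibitem{ddm} V.~Duch\^ene, A.~Duran and K.~Msheik. Three-scale singular
limits with applications to rapidly rotating fluids and the hyperbolization
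of dispersive systems. arXiv:2606.01913.

\bibitem{go} G.~A.~Gottwald and M.~Oliver. Slow dynamics via degenerate
variational asymptotics. \emph{Proc. R. Soc. A} 470 (2014), 20140460.

\bibitem{majda} A.~Majda. \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{nenciu} G.~Nenciu. Linear adiabatic theory. Exponential estimates.
\emph{Comm. Math. Phys.} 152 (1993), 479--496.

\bibitem{oliver} M.~Oliver. Variational asymptotics for rotating shallow
water near geostrophy: a transformational approach. \emph{J. Fluid Mech.}
551 (2006), 197--234.

\bibitem{ripa} P.~Ripa. General stability conditions for zonal flows in a
one-layer model on the $\beta$-plane or the sphere. \emph{J. Fluid Mech.}
126 (1983), 463--489.

\bibitem{salmon} R.~Salmon. New equations for nearly geostrophic flow.
\emph{J. Fluid Mech.} 153 (1985), 461--477.

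\bibitem{schochet} S.~Schochet. The compressible Euler equations in a
bounded domain: existence of solutions and the incompressible limit.
\emph{Comm. Math. Phys.} 104 (1986), 49--75.

\bibitem{shepherd} T.~G.~Shepherd. Symmetries, conservation laws, and
Hamiltonian structure in geophysical fluid dynamics. \emph{Adv. Geophys.}
32 (1990), 287--338.

\bibitem{tw} R.~Temam and D.~Wirosoetisno. Stability of the slow manifold
in the primitive equations. arXiv:0808.2878.

\bibitem{wbsv} T.~Warn, O.~Bokhove, T.~G.~Shepherd and G.~K.~Vallis. Rossby
number expansions, slaving principles, and balance dynamics.
\emph{Q. J. R. Meteorol. Soc.} 121 (1995), 723--739.

\end{thebibliography}

\section*{Appendix. Calculation of the rate of change of the pseudo-energy}

We use the notation of section \ref{linear} and take $F=0$. Write
$\e Q/2=E_1+E_2-E_3$, where
\[
E_1=\frac12\int\e h|v|^2+\eta^2,\qquad E_2=\e\int\eta\,w\cdot v,\qquad
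E_3=\frac12\int\gamma\sigma^2 .
\]
The definition of $w$ gives
\[
\nabla\cdot(hw)=0,\qquad \nabla\cdot(\omega w)=0,\qquad
w^\perp=-\gamma\nabla\theta .
\]
From (\ref{L}) we obtain
\[
\dot E_1=\int\frac\e2r_2|v|^2-\e h\,v\cdot(v\cdot\nabla u)
-\frac12\eta^2\,\nabla\cdot u
\]
and
\[
\dot E_2=\int\e h\,v\cdot\nabla(w\cdot v)
-\eta\,w\cdot(\omega v^\perp+\nabla\eta)
+\e\eta\,(Dw-w\cdot\nabla u)\cdot v .
\]
We insert $v\cdot\nabla v=\frac12\nabla|v|^2+\xi v^\perp$ in the first term
of $\dot E_2$, and use $\nabla\cdot(hw)=0$ and
$\omega\eta-\e h\xi=\omega\sigma$. This gives
\[
\dot E_2=\int\e h\,v\cdot(v\cdot\nabla w)+\gamma\sigma\,\cT v
+\frac12\eta^2\,\nabla\cdot w+\e\eta\,(Dw-w\cdot\nabla u)\cdot v .
\]
By (\ref{r3}), $D\gamma-\gamma\nabla\cdot u=-\e\gamma\omega^{-1}\curl r_1$.
Hence (\ref{sigma}) yields
\[
\dot E_3=\int\gamma\sigma\,\cT v-\e\gamma r_3\sigma\xi
-\frac{\e\gamma}{2\omega}\,\sigma^2\curl r_1 .
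\]
The terms containing $\cT v$ cancel, and we are left with
\begin{align*}
\frac\e2\dot Q={}&\int\e h\,v\cdot\big(v\cdot\nabla(w-u)\big)
+\frac12\eta^2\,\nabla\cdot(w-u)+\e\eta\,(Dw-w\cdot\nabla u)\cdot v\\
&+\int\frac\e2r_2|v|^2+\e\gamma r_3\sigma\xi
+\frac{\e\gamma}{2\omega}\,\sigma^2\curl r_1 .
\end{align*}
By (\ref{hyp}), the second line is $\cO(\e^2)\|U\|_X^2$. In the first line,
$\nabla(w-u)$ and
\[
Dw-w\cdot\nabla u=w_t+u\cdot\nabla w-w\cdot\nabla u
\]
are $\cO(\e)$. Finally, $\omega_t$ is $\cO(\e^2)$ and $\nabla\omega$ is
$\cO(\e)$, so that
\[
\omega\,\nabla\cdot(w-u)=\omega_t-\e\curl r_1-(w-u)\cdot\nabla\omega
=\cO(\e^2).
\]
Every term is therefore $\cO(\e^2)\|U\|_X^2$, and
$|\dot Q|\le C\e\|U\|_X^2$, as required.

\end{document}
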